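\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{con}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Vir}{\mathfrak{Vir}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
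\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Local Virasoro algebras as fixed points of flows]{Local Virasoro algebras as fixed points of flows in conformal nets with central charge greater than 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every local algebra $\A(I)$ of a conformal net with central charge $c>1$ carries a one-parameter automorphism group whose fixed points are exactly the local Virasoro algebra. No rationality assumption is needed. The vacuum Hilbert space decomposes accordingly into a direct integral of invertible bimodules over the local Virasoro algebra. It follows that, for a conformal net different from its Virasoro subnet, the Galois group of the Virasoro subfactor equals the automorphism group of the net if and only if $c\leq 1$. For the moonshine net, in particular, it is strictly larger than the Monster. We also show that the correspondence between intermediate subfactors and intermediate nets, known for discrete inclusions, fails in general, even for intermediate subfactors of index two in a holomorphic net.
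\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the operator algebraic approach to quantum field theory, one tries to describe a subtheory as the invariant part of a bigger theory under some symmetry. In four dimensions, the symmetry relating fields and observables is a compact group \cite{DR90}. In chiral conformal field theory, the models are conformal nets on the circle \cite{GF93}, which are closely related to unitary vertex operator algebras (VOAs), see \cite{CKLW18, HT, OA}. Every conformal net $\A$ has a distinguished subtheory, the \textit{Virasoro subnet} $\Vir_\A$ generated by the stress-energy tensor, and it is natural to ask which symmetry has $\Vir_\A$ as its invariant part. If the central charge $c$ is less than $1$, then the inclusion $\Vir_\A\subseteq\A$ has finite index and is well understood \cite{KL04}. The Virasoro net with $c=1$ is the $\mathrm{SO}(3)$ fixed-point subnet of the level $1$ loop group net of $\mathrm{SU}(2)$, see \cite{Reh94}. For $c>1$, the Virasoro net is not strongly additive \cite{BS90}. Moreover, at least for $2\leq c\leq 25$, it is not the fixed-point subnet of a bigger net under any compact group \cite{Car04}.

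Symmetries of an irreducible inclusion of nets $\B\subseteq\A$ can be sought at two levels. At the \textit{global} level, one considers maps acting compatibly on all the local algebras. Here groups are not enough, and Bischoff, Del Vecchio and Giorgetti \cite{BDG23} showed that $\Vir_\A$ is the fixed-point subnet of a family of completely positive maps, called quantum operations. At the \textit{local} level, one considers the single subfactor $\B(I)\subseteq\A(I)$. The two levels are known to agree when the index is finite \cite{Lon03, Bis17} and, more generally, when the inclusion is \textit{discrete}, that is when $\A$ decomposes into sectors of $\B$ with finite index \cite{BDG22, BDG23}. In these cases, the symmetries form a finite or compact hypergroup, and every intermediate subfactor comes from an intermediate net. These results leave open whether the two levels agree without discreteness, and what the local symmetry of the basic inclusion $\Vir_\A\subseteq\A$ is when $c>1$.

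In this paper we show that the two levels do not agree, and that at the local level an ordinary group is enough. Our first main result is that \textit{for every conformal net $\A$ with $c>1$, the algebra $\Vir_\A(I)$ is the fixed-point algebra of an action of $\R$ on $\A(I)$}, see Theorem \ref{theo:flow} and Theorem \ref{theo:fixed_points}. More precisely, we decompose the vacuum Hilbert space of $\A$ into invertible $\Vir_\A(I)$-bimodules labelled by a real charge, and this charge generates the flow. In this sense, every such net is locally a continuous simple current extension of its Virasoro subnet. This fits with the continuous fusion rules predicted by Liouville theory \cite{PT}, although we do not use them. Our second main result is that, \textit{if $\A\neq\Vir_\A$, then all automorphisms of $\A(I)$ fixing $\Vir_\A(I)$ pointwise extend to the net if and only if $c\leq 1$}, see Corollary \ref{cor:galois}. We also obtain, in Corollary \ref{cor:intermediate}, a continuum of intermediate subfactors of index two which do not come from subnets.

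The proof starts from the realization, due to Buchholz and Schulz-Mirbach \cite{BS90}, of a stress-energy tensor with $c>1$ in terms of a $\mathrm{U}(1)$-current on the real line. Proposition \ref{prop:cyclic} says that the two fields generate the same algebras on half-lines. This auxiliary fact is related to the description of the dual Virasoro net, a problem discussed in \cite{BS90, Tan18}. We prove it because we need it, and we claim no priority for it. It puts a current inside $\A(\R_+)$, and our flow is generated by the total charge of this current. The difficulty is that the current is not local with respect to $\A$: it commutes with the observables on its left, but in general not with those on its right. We control this defect by a power decay estimate for the expansion of the current in Virasoro quasi-primary fields, Proposition \ref{prop:decay}. It is derived from a free field bound on vacuum conformal blocks, which we improve by subharmonicity in the external weight. The sharp behaviour of these blocks is predicted in the physics literature from the fusion kernel \cite{CGMP19, Kus19}, but our argument is independent of that. Finally, we identify the fixed points with the number operator criterion of Dell'Antonio, Doplicher and Ruelle \cite{DDR66}.

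Section \ref{subsec:nets} collects what we need about conformal nets and Section \ref{subsec:current} sets up the free field realization. The decay estimate is proved in Section \ref{subsec:expansion}, the flow is studied in Section \ref{subsec:flow}, and the applications are in Section \ref{subsec:galois}, which ends with a conjecture on the spectrum of the flow.

\section{Preliminaries}

Scalar products are linear in the second variable. The letter $C$ denotes positive constants, which may change from line to line.

\subsection{Conformal nets and their Virasoro subfactors}
\label{subsec:nets}

By a \textit{conformal net} we mean an irreducible, local and diffeomorphism covariant net of von Neumann algebras on $S^1=\R\cup\{\infty\}$, see \cite[Chapter 3]{CKLW18}. Let $\A$ be such a net, with vacuum Hilbert space $\Hi$, vacuum vector $\Omega$ and projective representation $U$ of $\Diff^+(S^1)$. The algebra $\Vir_\A(I)$ is generated by the operators $U(\gamma)$ with $\gamma$ supported in $I$. By M\"obius covariance, it is enough to work with the interval $\R_+=(0,\infty)$, and we set
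\[
M:=\A(\R_+)\,,\qquad N:=\Vir_\A(\R_+)\,,\qquad \G:=\bigvee_I\Vir_\A(I)\,.
\]
We use the following standard facts, see \cite{GF93, Car04, CKLW18}.
\begin{itemize}
\item[(i)] $\Omega$ is cyclic and separating for $M$. The modular operator $\Delta$ generates the dilations. The modular conjugation $J$ commutes with $L_0$ and acts geometrically as $x\mapsto -x$ on both $\A$ and $\Vir_\A$.
\item[(ii)] The restriction to $\overline{N\Omega}$ is faithful on each $\Vir_\A(I)$ and gives the Virasoro net $\Vir_c$. There is a normal vacuum-preserving conditional expectation $E:M\to N$.
\item[(iii)] $\Hi=\bigoplus_{h\in\Z_{\geq0}}\Hi^h$, where $\Hi^h$ is a multiple of the irreducible Virasoro representation $L(c,h)$ and $\Hi^0=\overline{N\Omega}$. The projections onto the spaces $\Hi^h$ generate the centre of $\G$.
\item[(iv)] $N'\cap M=\C$, see \cite[Proposition 3.7]{Car04}. Hence $E$ is the only normal conditional expectation from $M$ onto $N$, by \cite[Th\'eor\`eme 1.5.5]{Con73}. The same uniqueness holds for $JNJ\subseteq M'$.
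\end{itemize}

\begin{defin}
$\Aut(\A)$ is the group of unitaries which fix $\Omega$, commute with $U$ and normalize every $\A(I)$. The \textit{Galois group} $\Gal(M|N)$ is the group of automorphisms of $M$ which fix $N$ pointwise.
\end{defin}

By (iv), every $\theta\in\Gal(M|N)$ preserves $E$ and thus the vacuum state. Therefore $V_\theta x\Omega:=\theta(x)\Omega$ defines a unitary commuting with $J$ and with $N$. We call $\theta$ \textit{global} if $V_\theta\in\Aut(\A)$, and we identify $\Aut(\A)$ with the subgroup of global elements.

\begin{rem} \label{rem:global}
If $V_\theta$ commutes with the M\"obius group, then it normalizes every $\A(I)$ and commutes with every $\Vir_\A(I)$, so that $\theta$ is global. If $c\leq1$, then $\Vir_c$ is strongly additive \cite{KL04, Xu05} and thus $N\vee JNJ=\G$. In this case every $V_\theta$ commutes with $U$, so that $\Gal(M|N)=\Aut(\A)$.
\end{rem}

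We also need the following criterion.

\begin{theo}[{\cite{DDR66}, see \cite[Theorem 5.2.14]{BR97}}] \label{theo:DDR}
Consider a regular representation of the Weyl relations over a complex pre-Hilbert space $\mathfrak{h}$, with annihilation operators $A(f)$. Let $\xi$ be in the domain of all $A(f)$. If the sums $\sum_i\norm{A(f_i)\xi}^2$ over finite orthonormal families in $\mathfrak{h}$ are bounded, then the subrepresentation generated by $\xi$ is a multiple of the Fock representation.
\end{theo}

\subsection{The $\mathrm{U}(1)$-current and the stress-energy tensor on the real line}
\label{subsec:current}

Fix $c=1+12\kappa^2$ with $\kappa>0$. Let $V$ be the simple Virasoro VOA with central charge $c$ and conformal vector $\nu$. Since $c>1$, it is also the universal one, and Verma modules with positive lowest weight are irreducible \cite{KR87}. Let $F=\C[x_1,x_2,\dots]$ be the Heisenberg VOA generated by the current $b:=x_1$, so that $b_{-n}=x_n$ and $b_n=n\,\partial/\partial x_n$ for $n>0$. Its conformal net is the \textit{$\mathrm{U}(1)$-current net} $\U$ of \cite{BMT88}. We write $L_n$ for the standard Virasoro operators of both $V$ and $F$. There is a graded embedding of vertex algebras
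\[
\mu:V\to F\,,\qquad \mu(\nu)=\tfrac12x_1^2+i\kappa x_2\,,
\]
and the modes of $\mu(\nu)$ are $L_n^\kappa=L_n-i\kappa(n+1)b_n$.

Let $X$ be either $V$ or $F$, and let $Q_n^X$ be its space of quasi-primary vectors of weight $n$. In the real line picture, the vertex operators $Y(v,x)$ are Wightman fields on the vacuum Hilbert space $\Hi_X$. The vectors $\Phi(v,z):=Y(v,z)\Omega$ are defined for $\operatorname{Im}z>0$, and for $\varphi\in Q_n^X$ and $\varphi'\in Q_{n'}^X$ they satisfy
\[
(\Phi(\varphi,w)|\Phi(\varphi',z))=\delta_{n,n'}(\varphi|\varphi')_X\,(-i(z-\overline{w}))^{-2n}\,.
\]
Let $\Q_X$ be the Hilbert space direct sum of the $Q_n^X$ with $n\geq1$, where the scalar product of $Q_n^X$ is multiplied by $(n-1)!^2/(2n-1)!$. Define a linear map $v\mapsto v^\flat$ from $\bigoplus_{n\geq1}X_n$ to $\Q_X$ by $\varphi^\flat:=\varphi$ for quasi-primary $\varphi$ and $(L_{-1}v)^\flat:=-nv^\flat$ for $v\in X_n$. Taking Fourier transforms, we get
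\begin{equation} \label{eq:momentum}
\begin{split}
\Hi_X&=\C\Omega\oplus\big(L^2(\R_+,\mathrm{d}k)\otimes\Q_X\big)\,,\\
\Phi(v,z)&=\frac{(-i)^n}{(n-1)!}\,k^{n-\frac12}e^{ikz}\otimes v^\flat\qquad\forall v\in X_n\,,\ n\geq1\,.
\end{split}
\end{equation}
The M\"obius group acts on $L^2(\R_+)\otimes Q_n^X$ by the irreducible representation with lowest weight $n$ on the first factor. In particular, the transformations $\gamma_r(x):=x/(1+rx)$ have a positive generator $K_n$ there. It is obtained by Fourier transform from $z^2\partial_z+2nz$, and on $C_c^\infty(\R_+)$ it is given by
\begin{equation} \label{eq:special_conformal}
K_n=-\partial_k\,k\,\partial_k+(n-\tfrac12)^2k^{-1}\,.
\end{equation}

\begin{prop}[{\cite{BS90}, see also \cite{CLTW12, Tan18}}] \label{prop:BSM}
Set $T(x):=Y(\nu,x)$ and $T^\kappa(x):=Y(\mu(\nu),x)$. For real $f\in C_c^\infty(\R)$ with $\supp f\subset I$, the closure of $T^\kappa(f)$ is self-adjoint and affiliated with $\U(I)$. There is an isometry $\iota:\Hi_V\to\Hi_F$ which preserves the vacuum, intertwines translations and dilations, and satisfies $\iota e^{iT(f)}=e^{iT^\kappa(f)}\iota$.
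\end{prop}

Indeed, the two fields satisfy linear energy bounds and have the same Wightman functions on $\R$. By analytic continuation, $\iota\Phi(v,z)=\Phi(\mu(v),z)$ for all $v\in V$. Hence $\iota=1\otimes\iota^\flat$ on the orthogonal complement of $\Omega$, where
\begin{equation} \label{eq:iota_flat}
\iota^\flat:\Q_V\to\Q_F\,,\qquad \iota^\flat v^\flat=\mu(v)^\flat\,,
\end{equation}
is an isometry. Note that $\iota$ does not intertwine the full M\"obius representations.

For $a\in\C$ and $v\in F$, let $P_a(v)$ be the eigenvalue of the zero mode $o(v)$ on the lowest weight vector of the Fock module with $b_0=a$. It is the value of the polynomial $v$ at $x_n=(-1)^{n-1}a$. Similarly, for $v\in V$, let $\pi_h(v)$ be the eigenvalue of $o(v)$ on a lowest weight vector of weight $h$. It is a polynomial in $h$, and
\begin{equation} \label{eq:weight}
P_a\circ\mu=\pi_{h(a)}\,,\qquad h(a):=\tfrac12a^2-i\kappa a\,.
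\end{equation}
Since $o(L_{-1}v)=-n\,o(v)$ for $v$ of weight $n$, we have $P_a(v)=P_a(v^\flat)$ in positive weight.

\begin{lem} \label{lem:free_bound}
Let $u_n(a)$ be the squared norm of $P_a$ on the subspace $Q_n^F$ of $\Q_F$. Then $\sum_nu_n(a)=\infty$ for $a\neq0$. Moreover, $\sum_{n\leq l}u_n(a)\leq Cl^{2|a|^2}$ for all $l\geq1$, uniformly for $a$ in a bounded set.
\end{lem}

\begin{proof}
Set $t:=|a|^2$. Using the monomial basis, the squared norm of $P_a$ on $F_m$ is the coefficient of $q^m$ in $\prod_{n\geq1}\exp(tq^n/n)=(1-q)^{-t}$. We compute it again from the orthogonal decomposition $F_m=\bigoplus_{n=1}^mL_{-1}^{m-n}Q_n^F$. For $\varphi\in Q_n^F$, we have
\[
|P_a(L_{-1}^{m-n}\varphi)|=\frac{(m-1)!}{(n-1)!}|P_a(\varphi)|\,,\qquad
\norm{L_{-1}^{m-n}\varphi}_F^2=\frac{(m-n)!\,(m+n-1)!}{(2n-1)!}\norm{\varphi}_F^2\,.
\]
Comparing the two results and multiplying by $m$, we get
\[
t\prod_{j=1}^{m-1}\Big(1+\frac tj\Big)=\sum_{n=1}^mu_n(a)\prod_{j=0}^{n-1}\frac{m-j}{m+j}\,.
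\]
The left hand side is at most $t(em)^t$, and it diverges with $m$ if $t>0$. The product on the right hand side lies between $1-n^2/m$ and $1$. This gives the first claim, and the choice $m=2l^2$ gives the second one.
\end{proof}

On $\R_+$ we use the coordinate $u=\log x$. For $g$ in the Schwartz space $\Sch$, we write $g(u)=\int\widehat{g}(s)e^{-isu}\mathrm{d}s$ and set
\[
B(g):=\frac{i}{2\pi}\int_0^\infty g(\log x)Y(b,x)\,\mathrm{d}x\,.
\]
A Mellin transform in \eqref{eq:momentum} gives the familiar thermal form of the vacuum:
\begin{equation} \label{eq:thermal}
\norm{B(g)\Omega}^2=\int\frac{s\,|\widehat{g}(s)|^2}{1-e^{-2\pi s}}\,\mathrm{d}s\,,\qquad
[B(g_1),B(g_2)]=\frac{i}{2\pi}\int g_1g_2'\,\mathrm{d}u\,.
\end{equation}
The modular operator of $\U(\R_+)$ acts on $B(g)\Omega$ by multiplying $\widehat{g}$ by $e^{-2\pi s}$. For real $g$, we write $B(g)$ also for the self-adjoint closure, which is Gaussian in the vacuum state. The \textit{Weyl operators} $W(g):=e^{iB(g)}$ generate $\U(\R_+)$ and are strongly continuous in $g$ for the $H^{1/2}$-norm.

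\section{Main results}

\subsection{The current in the Virasoro vacuum representation}
\label{subsec:expansion}

\begin{prop} \label{prop:cyclic}
The isometry $\iota$ is unitary, and $\iota\,\Vir_c(I)\,\iota^*=\U(I)$ for every half-line $I\subset\R$.
\end{prop}

\begin{proof}
Set $p:=1-\iota\iota^*$ and $R(f):=(2\pi i)^{-1}T^\kappa(f)$. By Proposition \ref{prop:BSM}, for $f\in C_c^\infty(\R)$ and all smooth vectors $\xi,\xi'\in\Hi_F$, we have
\begin{equation} \label{eq:weak_commutation}
(\xi|pR(f)\xi')=-(R(\overline{f})\xi|p\xi')\,.
\end{equation}
This extends to $f(x)=(x-z)^{1-j}$ with $j\geq2$ and $\operatorname{Im}z>0$. Indeed, as a vector field on $S^1$, such an $f$ vanishes to third order at $\infty$. Hence its rescaled cut-offs converge to it in $H^3(S^1)$, and their $x$-derivatives converge to $f'$ in $H^2(S^1)$ as functions. This is enough by the linear energy bounds.

The vectors $\Phi(v,z)$ are smooth. Closing the contour in the upper half-plane and using the operator product expansion, we get for this $f$
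\begin{equation} \label{eq:residues}
\begin{split}
R(f)\Phi(v,z)&=\Phi(L_{-j}^\kappa v,z)\,,\\
R(\overline{f})\Phi(b,w)&\in\partial_w\big((w-\overline{z})^{1-j}\Phi(b,w)\big)+\C\Omega\,.
\end{split}
\end{equation}
Define $\psi(\Omega):=0$ and $\psi(v):=(b|(1-\iota^\flat\iota^{\flat*})v^\flat)$ for $v\in F_n$ with $n\geq1$. By \eqref{eq:momentum},
\[
G_v:=(\Phi(b,w)|p\,\Phi(v,z))=-n\,\psi(v)\,(z-\overline{w})^{-n-1}\,.
\]
By \eqref{eq:weak_commutation} and \eqref{eq:residues}, $G_{L_{-j}^\kappa v}=-\partial_{\overline{w}}\big((\overline{w}-z)^{1-j}G_v\big)$. This means that
\begin{equation} \label{eq:recursion}
\psi(L_{-j}^\kappa v)=(-1)^jn\,\psi(v)\qquad\forall v\in F_n\,.
\end{equation}
The same formula holds for $j=1$ by the definition of $v^\flat$.

The functional $P_{2i\kappa}$ also satisfies \eqref{eq:recursion}. This is clear for $j=1$. For $j\geq2$, take the matrix element of
\[
Y(L_{-j}^\kappa v,z)=\frac{1}{(j-2)!}:\!\partial_z^{j-2}T^\kappa(z)\,Y(v,z)\!:
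\]
between lowest weight vectors. As $h(2i\kappa)=0$, only the term $(-1)^jz^{1-j}Y(v,z)L_{-1}^\kappa$ contributes, and the matrix element of $Y(v,z)L_{-1}^\kappa$ is $-\partial_z(P_{2i\kappa}(v)z^{-n})$.

Now, the Virasoro module $F/\mu(V)$ has the character of the Verma module with lowest weight $1$, and the class of $b$ is a lowest weight vector. This Verma module is irreducible, so that $F$ is generated from $\Omega$ and $b$ by the operators $L_{-j}^\kappa$ with $j\geq1$. It follows that $2i\kappa\,\psi=\psi(b)P_{2i\kappa}$ in positive weight. But $\psi$ is bounded on $\Q_F$, whereas $P_{2i\kappa}$ is not, by Lemma \ref{lem:free_bound}. Therefore $\psi(b)=0$, that is $p\,\Phi(b,z)=0$ for all $z$.

By \eqref{eq:weak_commutation} and \eqref{eq:residues}, the set of $v\in F$ such that $p\,\Phi(v,z)=0$ for all $z$ is invariant under $L_{-j}^\kappa$ for $j\geq2$. It is invariant under $L^\kappa_{-1}=L_{-1}$ by differentiation. It contains $\Omega$ and $b$, so it is all of $F$ and $p=0$. Finally, $\iota\,\Vir_c(I)\,\iota^*$ is a subalgebra of $\U(I)$ which is invariant under the modular group and has $\Omega$ as a cyclic vector. Then it equals $\U(I)$ by Takesaki's theorem \cite{Tak72}.
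\end{proof}

From now on, we identify $\Hi_F$ with $\Hi_V$ through $\iota$, and the M\"obius representation is always the one of the Virasoro net. Let $w_n$ be the squared norm of the component of $\iota^{\flat*}b\in\Q_V$ in $Q_n^V$, so that $\sum_nw_n=1$. The following estimate is the key to our results.

\begin{prop} \label{prop:decay}
There exists $\delta\in(0,1)$ such that $\sum_{n>l}w_n\leq Cl^{-2\delta}$ for all $l\geq1$.
\end{prop}

\begin{proof}
We first express $w_n$ in terms of $\pi_1$. Let $\varphi\in Q_n^V$ with $n\geq2$, and define
\[
\ell(\varphi):=\frac{\partial\mu(\varphi)}{\partial x_n}(0)\,,\qquad
q(\varphi):=\frac{\partial^2\mu(\varphi)}{\partial x_1\partial x_{n-1}}(0)\,.
\]
The operators $L_{\pm1}$ of $F$ preserve the polynomial degree, and $x_n^\flat=(-1)^{n-1}b$. Thus $(b|\iota^\flat\varphi)=(-1)^{n-1}\ell(\varphi)$, so that $w_n$ is the squared norm of $\ell$ on $Q_n^V\subset\Q_V$. The linear part of the equation $L_1^\kappa\mu(\varphi)=0$ reads $n\,\ell(\varphi)=2i\kappa\,q(\varphi)$. On the other hand, $o(\mu(\varphi))b=\pi_1(\varphi)b$, because $F_1=\C b$ is the lowest weight space of $F/\mu(V)$. Only the monomial $x_1x_{n-1}$ of $\mu(\varphi)$ contributes to this zero mode, and it gives $\pi_1(\varphi)=(-1)^n(n-1)q(\varphi)$. Therefore
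\begin{equation} \label{eq:linear_term}
|\ell(\varphi)|=\frac{2\kappa}{n(n-1)}\,|\pi_1(\varphi)|\,.
\end{equation}

Let $S_l(h)$ be the squared norm of $\pi_h$ on $\bigoplus_{1\leq n\leq l}Q_n^V\subset\Q_V$, where $l\geq2$. The isometry \eqref{eq:iota_flat} maps this space into $\bigoplus_{1\leq n\leq l}Q_n^F$. By \eqref{eq:weight} and Lemma \ref{lem:free_bound}, we get
\begin{equation} \label{eq:block_bound}
S_l(h(a))\leq Cl^{2|a|^2}
\end{equation}
uniformly for $a$ in a bounded set. For $c\leq25$, both solutions of $h(a)=1$ have $|a|^2=2$, which just fails to give any decay. We improve the exponent by varying $h$.

For $h\in\C$, let $\zeta$ be a square root of $2h-\kappa^2$ with $y:=-\operatorname{Im}\zeta\geq0$, and set $a:=i\kappa+\zeta$. Then $h(a)=h$ and
\[
|a|^2=2\operatorname{Re}h-2y(\kappa-y)\,.
\]
The number $y$ is a continuous function of $h$. It is positive for non-real $h$, and at $h=1$ we have $y^2=\max(\kappa^2-2,0)<\kappa^2$. Hence the mean of $|a|^2$ over a small circle centred at $h=1$ equals $2-\varepsilon$ for some $\varepsilon>0$. As $S_l$ is a finite sum of squared moduli of polynomials, $\log S_l$ is subharmonic. Averaging the logarithm of \eqref{eq:block_bound} over this circle, we obtain $S_l(1)\leq Cl^{4-2\varepsilon}$. By \eqref{eq:linear_term},
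\[
\sum_{l<n\leq2l}w_n\leq4\kappa^2l^{-4}S_{2l}(1)\leq Cl^{-2\varepsilon}\,.
\]
A dyadic summation gives the claim with $\delta:=\min(\varepsilon,\frac12)$.
\end{proof}

\begin{cor} \label{cor:holder}
For all smooth $g$ with $\supp g\subset(0,2)$ and all $r\in(0,1]$,
\[
\norm{(U(\gamma_r)-1)B(g)\Omega}\leq Cr^{\delta/2}\norm{g}_{C^1}\,.
\]
\end{cor}

\begin{proof}
By \eqref{eq:momentum}, $B(g)\Omega=\xi\otimes\iota^{\flat*}b$, where $\xi(k)=k^{\frac12}G(k)$ and $G$ is the Fourier transform of $x\mapsto g(\log x)$, up to a constant. The function $\xi$ is a limit of functions in $C_c^\infty(\R_+)$ in the form norm of $K_n$. Thus \eqref{eq:special_conformal} gives
\[
\norm{K_n^{1/2}\xi}^2=\int_0^\infty\big(k|\xi'|^2+(n-\tfrac12)^2|G|^2\big)\mathrm{d}k\leq Cn^2\norm{g}_{C^1}^2\,.
\]
Since $|e^{it}-1|^2\leq\min(4,2|t|)$, the square of the norm in the statement is at most $C\norm{g}_{C^1}^2\sum_nw_n\min(1,rn^2)$. This sum is $O(r^\delta)$ by Proposition \ref{prop:decay}.
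\end{proof}

\subsection{The flow and its fixed points}
\label{subsec:flow}

Let $\A$ be a conformal net with central charge $c>1$. We use the notation of Section \ref{subsec:nets} and identify $\Hi^0$ with $\Hi_V$. By Proposition \ref{prop:cyclic}, the Weyl operators are restrictions of unique unitaries in $N$. We still denote these by $W(g)=e^{iB(g)}$, and we use a subscript $0$ for restrictions to $\Hi^0$. They generate $N$, and
\begin{equation} \label{eq:right_localization}
W(g)\in\Vir_\A((e^j,\infty))\qquad\text{whenever }\supp g\subset(j,\infty)\,.
\end{equation}
For real $g\in\Sch$, set $B'(g):=JB(g)J$ and $W'(g):=JW(g)J=e^{-iB'(g)}$. We extend $B$ and $B'$ to complex $g$ by linearity, so that $B'(g)\Omega=\Delta^{1/2}B(g)\Omega$.

Let $\sigma_t$ be the automorphism of $M$ given by the dilation by $e^t$. Let $\mathcal{D}$ be the set of the operators
\[
a=\int_\R e^{-(t/\epsilon)^2}\sigma_t(\tilde{a})\,\mathrm{d}t\,,\qquad\epsilon>0\,,\quad L>0\,,\quad\tilde{a}\in\A((e^{-L},e^L))\,.
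\]
Then $\mathcal{D}\Omega$ is total in $\Hi$. Every $a\in\mathcal{D}$ is entire for the modular group, so there is $a'\in M'$ with $a'\Omega=a\Omega$. In particular, $a\Omega$ is in the domain of both $B(g)$ and $B'(g)$, and we can define
\begin{equation} \label{eq:commutator}
d_a(g):=B(g)a\Omega-aB(g)\Omega=(a'-a)B(g)\Omega\qquad\forall g\in\Sch\,.
\end{equation}

\begin{lem} \label{lem:commutator}
For every $a\in\mathcal{D}$, there is a $C^1$ function $\widehat{d}_a:\R\to\Hi$ such that
\[
d_a(g)=\int\widehat{g}(s)\widehat{d}_a(s)\,\mathrm{d}s\qquad\forall g\in\Sch\,.
\]
It satisfies $\norm{\widehat{d}_a(s)}\leq C(1+|s|)$ for all $s$, and $\norm{\widehat{d}_a(s)}\leq Cs^{-2}$ for $s\leq-2$.
\end{lem}

\begin{proof}
We claim that for all $j\in\Z$,
\begin{equation} \label{eq:quasi_locality}
\norm{d_a(g)}\leq Ce^{-\delta|j|/4}\norm{g}_{C^1}\qquad\text{whenever }\supp g\subset(j,j+2)\,.
\end{equation}
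By \eqref{eq:thermal} and \eqref{eq:commutator}, we may assume that $|j|>2L$, that $g$ is real and that $\norm{g}_{C^1}=1$.

If $j>0$, set $Z:=B(g)$, which is affiliated with $\A((e^j,\infty))$ by \eqref{eq:right_localization}. If $j<0$, set $Z:=U(\gamma)B(g)U(\gamma)^*$ with $\gamma(x):=x/(1+e^{-j/2}x)$, which is affiliated with $\A((0,e^{j/2}))$. In both cases,
\begin{equation} \label{eq:approximation}
\norm{Z\Omega-B(g)\Omega}\leq Ce^{-\delta|j|/4}\,.
\end{equation}
For $j<0$, this is Corollary \ref{cor:holder} with $r=e^{j/2}$, conjugated by the dilation by $e^j$. Moreover, $Z$ has the same Gaussian vacuum distribution as $B(g)$, so that $\norm{Z\Omega}$ and $\norm{Z^2\Omega}$ are bounded independently of $j$ and $g$.

Write $a=a_1+a_2$, where $a_1$ is the part of the integral over $|t|\leq|j|/2-L$. Then $a_1\in\A((e^{-|j|/2},e^{|j|/2}))$ commutes with $Z$ by locality, and $\norm{a_2}\leq Ce^{-|j|}$. Therefore
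\[
(a'-a)Z\Omega=Za_2\Omega-a_2Z\Omega\,,\qquad Z^2a_2\Omega=(a'-a_1)Z^2\Omega\,.
\]
As $\norm{Za_2\Omega}^2\leq\norm{a_2\Omega}\,\norm{Z^2a_2\Omega}$, we get $\norm{(a'-a)Z\Omega}\leq Ce^{-|j|/2}$. Together with \eqref{eq:approximation}, this proves \eqref{eq:quasi_locality}.

By a partition of unity and \eqref{eq:quasi_locality}, $d_a$ extends to the smooth functions $g$ such that $g$ and $g'$ grow at most polynomially. Set $\widehat{d}_a(s):=d_a(e^{-isu})$. Then the integral formula holds, $\widehat{d}_a$ is $C^1$, and both $\widehat{d}_a$ and its derivative are $O(1+|s|)$. Finally, let $s\leq-2$ and choose $\widehat{g}$ with integral $1$, supported within distance $|s|^{-3}$ of $s$, and such that $0\leq\widehat{g}\leq|s|^3$. The bound on the derivative gives $\norm{\widehat{d}_a(s)-d_a(g)}\leq Cs^{-2}$. By \eqref{eq:thermal} and \eqref{eq:commutator}, $\norm{d_a(g)}^2\leq Cs^4e^{-2\pi|s|}$, and the last estimate follows.
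\end{proof}

Fix a real $f\in C_c^\infty(\R)$ which is equal to $1$ near $0$, and set $f_n(u):=f(u/n)$.

\begin{theo} \label{theo:flow}
Let $\A$ be a conformal net with central charge $c>1$. Then the strong limits
\[
V_t:=\lim_{n\to\infty}W(tf_n)W'(tf_n)\,,\qquad t\in\R\,,
\]
exist and form a strongly continuous one-parameter unitary group in $\G$. This group fixes $\Omega$, commutes with $J$ and with $N$, and normalizes $M$. The automorphisms
\[
\alpha_t(x):=V_txV_t^*=\lim_{n\to\infty}W(tf_n)\,x\,W(tf_n)^*\,,\qquad x\in M\,,
\]
belong to the centre of $\Gal(M|N)$.
\end{theo}

\begin{proof}
For real $g$, set $V(g):=W(g)W'(g)$. As $J$ is antilinear, the phases in the Weyl relations cancel, so that $V(g_1)V(g_2)=V(g_1+g_2)$. The generator $X(g)$ of $t\mapsto V(tg)$ extends $B(g)-B'(g)$. By \eqref{eq:thermal},
\[
\norm{X(g)\Omega}^2=\norm{(1-\Delta^{1/2})B(g)\Omega}^2=\int s\tanh\Big(\frac{\pi s}{2}\Big)|\widehat{g}(s)|^2\mathrm{d}s\leq C\norm{g'}_{L^2}^2\,.
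\]
Hence $X(f_n)\Omega\to0$. The functions $\widehat{f}_n$ form an approximate identity. By Lemma \ref{lem:commutator}, for all $a\in\mathcal{D}$,
\[
X(f_n)a\Omega=d_a(f_n)+aX(f_n)\Omega\longrightarrow\widehat{d}_a(0)\,.
\]
Moreover,
\[
\norm{(V(tf_n)-V(tf_m))a\Omega}\leq|t|\,\norm{X(f_n)a\Omega-X(f_m)a\Omega}\,.
\]
Therefore $V(tf_n)$ converges strongly, locally uniformly in $t$. The limits are isometries satisfying the group law, so they form a strongly continuous unitary group, which fixes $\Omega$.

Each $V(tf_n)$ lies in $\G$, commutes with $J$ and acts on $M$ as $\operatorname{Ad}W(tf_n)$. Thus $V_t\in\G$ commutes with $J$ and normalizes $M$. If $g$ has compact support, then $W(g)$ commutes with $V(tf_n)$ for large $n$ by \eqref{eq:thermal}, so that $V_t$ commutes with $N$. Finally, $\alpha_t$ is central because every element of $\Gal(M|N)$ is normal and fixes $W(tf_n)$.
\end{proof}

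Passing to the limit in $(V(tf_n)-1)a\Omega=i\int_0^tV(\tau f_n)X(f_n)a\Omega\,\mathrm{d}\tau$, we also get
\begin{equation} \label{eq:generator}
\frac{\mathrm{d}}{\mathrm{d}t}V_ta\Omega\,\Big|_{t=0}=i\,\widehat{d}_a(0)\qquad\forall a\in\mathcal{D}\,.
\end{equation}
Now fix a real $\chi\in C_c^\infty(\R)$ with integral $1$, and set $m(g):=\int g\chi\,\mathrm{d}u$. For $\lambda\in\R$, the formula $\beta_\lambda(W(g)):=e^{i\lambda m(g)}W(g)$ defines an automorphism of $N\cong\U(\R_+)$. It is the restriction of a localized \textit{charge automorphism} of $\U$, see \cite{BMT88}.

\begin{theo} \label{theo:fixed_points}
Let $\A$ be a conformal net with central charge $c>1$. There exist a Hilbert space $\K$, a self-adjoint operator $\Lambda$ on $\K$ and a unitary identification $\Hi=\Hi^0\otimes\K$ such that, for all real $g\in\Sch$,
\begin{equation} \label{eq:decomposition}
V_t=1\otimes e^{it\Lambda}\,,\qquad W(g)=W_0(g)\otimes e^{im(g)\Lambda}\,,\qquad W'(g)=W_0'(g)\otimes1\,.
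\end{equation}
Thus the $N$-bimodule $\Hi$ is a direct integral of the invertible bimodules defined by the automorphisms $\beta_\lambda$. Every eigenvalue of $\Lambda$ is simple. In particular,
\[
\Vir_\A(\R_+)=\{x\in\A(\R_+)\mid\alpha_t(x)=x\ \ \forall t\in\R\}\,.
\]
\end{theo}

\begin{proof}
\textit{The Weyl system.} Let $\Sch_0$ be the space of $g\in\Sch$ with $\widehat{g}\in C_c^\infty(\R\setminus\{0\})$. Then $\mathfrak{h}:=B(\Sch_0)\Omega$ is a dense complex subspace of the one-particle space of the current. On pairs of real functions in $\Sch_0$, the map $(g_1,g_2)\mapsto B(g_1)\Omega-B'(g_2)\Omega$ is given by $\widehat{g}_1-e^{-\pi s}\widehat{g}_2$. It is a real-linear bijection onto $\mathfrak{h}$, because $e^{\pi s}\neq e^{-\pi s}$ for $s\neq0$. Accordingly, the operators $W_0(g_1)W_0'(g_2)$ form the Fock representation of the Weyl relations over $\mathfrak{h}$, which is irreducible on $\Hi^0$. Its annihilation operators are the complex combinations which kill $\Omega$, namely
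\[
A_g:=B(g)-B'(g^\sharp)\,,\qquad g\in\Sch_0\,,\quad\widehat{g^\sharp}(s):=e^{\pi s}\widehat{g}(s)\,.
\]
By \eqref{eq:thermal}, the vector of $\mathfrak{h}$ corresponding to $A_g$ has squared norm
\begin{equation} \label{eq:annihilator_norm}
\norm{A_g^*\Omega}^2=\int s(e^{2\pi s}-1)|\widehat{g}(s)|^2\mathrm{d}s\,.
\end{equation}

\textit{The decomposition.} Since $V_t$ commutes with $N$ and with $JNJ$, the operators
\[
\widetilde{W}(g_1,g_2):=W(g_1)\,V_{-m(g_1)}\,W'(g_2)
\]
form a regular representation of the same Weyl relations on $\Hi$. Let $\widetilde{A}_g$ be its annihilation operators, and let $a\in\mathcal{D}$. We have $B'(g^\sharp)a\Omega=aB'(g^\sharp)\Omega=aB(g)\Omega$. Together with \eqref{eq:generator}, this gives
\[
\widetilde{A}_ga\Omega=d_a(g)-m(g)\widehat{d}_a(0)=\int\widehat{g}(s)D(s)\,\mathrm{d}s\,,
\]
where $D(s):=\widehat{d}_a(s)-m(e^{-isu})\widehat{d}_a(0)$. The function $s\mapsto m(e^{-isu})$ is a Schwartz function with value $1$ at $0$. By Lemma \ref{lem:commutator}, $D(s)$ is therefore $O(|s|)$ near $0$, $O(s)$ as $s\to+\infty$ and $O(s^{-2})$ as $s\to-\infty$. For every finite family $(g_i)$ which is orthonormal for \eqref{eq:annihilator_norm}, Bessel's inequality gives
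\[
\sum_i\norm{\widetilde{A}_{g_i}a\Omega}^2\leq\int\frac{\norm{D(s)}^2}{s(e^{2\pi s}-1)}\,\mathrm{d}s<\infty\,.
\]
The vectors $a\Omega$ are total, so $\widetilde{W}$ is a multiple of the Fock representation by Theorem \ref{theo:DDR}. Hence we can write $\Hi=\Hi^0\otimes\K$ with $\widetilde{W}(g_1,g_2)=W_0(g_1)W_0'(g_2)\otimes1$. The group $V_t$ commutes with $\widetilde{W}$, so it has the form $1\otimes e^{it\Lambda}$. This proves \eqref{eq:decomposition} for $g\in\Sch_0$. The general case follows by continuity in the $H^{1/2}$-norm.

\textit{The eigenspaces.} Let $\eta\in\ker(\Lambda-\lambda)$ be a unit vector, and define an isometry $v:\Hi^0\to\Hi$ by $v\xi:=\xi\otimes\eta$. We identify $N$ and $JNJ$ with their restrictions to $\Hi^0$, which are the commutants of each other. By \eqref{eq:decomposition},
\[
yv=v\beta_\lambda(y)\quad\forall y\in N\,,\qquad y'v=vy'\quad\forall y'\in JNJ\,.
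\]
It follows that $v^*M'v\subseteq JNJ$ and that $x'\mapsto v^*x'v$ is a normal conditional expectation from $M'$ onto $JNJ$. By uniqueness, $\Omega\otimes\eta$ induces the vacuum state on $M'$. Thus it is separating for $M'$, that is cyclic for $M$. In the same way, $x\mapsto\beta_{-\lambda}(v^*xv)$ is a normal conditional expectation from $M$ onto $N$, so that $v^*xv=\beta_\lambda(E(x))$. Therefore the state induced by $\Omega\otimes\eta$ on $M$ is the same for all unit vectors $\eta\in\ker(\Lambda-\lambda)$. By polarization, if $\eta'\in\ker(\Lambda-\lambda)$ is orthogonal to $\eta$, then $\Omega\otimes\eta'$ is orthogonal to $M(\Omega\otimes\eta)$, and so $\eta'=0$.

In particular, the space of $V_t$-invariant vectors is irreducible under $N\vee JNJ$. It contains the invariant subspace $\overline{N\Omega}$, so the two coincide. If $x\in M$ is fixed by $\alpha$, then $x\Omega\in\overline{N\Omega}$. Hence $x\Omega=E(x)\Omega$ and $x=E(x)\in N$.
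\end{proof}

\subsection{Galois groups and intermediate subfactors}
\label{subsec:galois}

\begin{cor} \label{cor:galois}
Let $\A$ be a conformal net with central charge $c$ and with $\A\neq\Vir_\A$. Then $\Gal(M|N)=\Aut(\A)$ if and only if $c\leq1$. If $c>1$, then the numbers $t$ for which $\alpha_t$ is global form a discrete subgroup of $\R$.
\end{cor}

\begin{proof}
The case $c\leq1$ is in Remark \ref{rem:global}. Let $c>1$ and suppose that $\alpha_t$ is global. Then $V_t\in\G\cap\G'$, so it acts as a scalar on each $\Hi^h$. The conjugation $J$ normalizes $\G$ and commutes with $L_0$, so it preserves each $\Hi^h$. As $J$ commutes with $V_t$, these scalars are real, and thus $\alpha_{2t}=\id$. Since $M\neq N$, Theorem \ref{theo:fixed_points} shows that the kernel of $\alpha$ is a proper closed subgroup of $\R$. Hence it is discrete, and the claim follows.
\end{proof}

\begin{rem} \label{rem:moonshine}
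Suppose that $c>1$, that $\A\neq\Vir_\A$, and that no $L(c,h)$ with $h>0$ occurs in $\Hi$ with multiplicity exactly one. An eigenspace of $1\otimes\Lambda$ is irreducible under $N\vee JNJ$ and invariant under $\G'$. Then $\G'$ acts on it by scalars, which forces it to lie in $\Hi^0$. Therefore the spectrum of $1\otimes\Lambda$ is continuous on the orthogonal complement of $\Hi^0$. Thus $\alpha$ is faithful and no $\alpha_t$ with $t\neq0$ is global. This applies to the moonshine net \cite{KL06}. Indeed, its weight-$1$ subspace is zero, and for every $h\geq2$ the pairs of opposite Leech lattice vectors of squared length $2h$ give at least two independent primary vectors of weight $h$. The automorphism group of this net is the Monster $\mathbb{M}$, whereas the Galois group of its Virasoro subfactor contains $\mathbb{M}\times\R$.
\end{rem}

\begin{cor} \label{cor:intermediate}
Let $\B$ be a conformal net with central charge $c>1$ and with $\B\neq\Vir_\B$, and set $\A:=\B\otimes\B$. Then there is a continuum of subfactors $P$ with
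\[
\Vir_\A(\R_+)\subseteq P\subset\A(\R_+)\,,\qquad[\A(\R_+):P]=2\,,
\]
which are not of the form $\mathcal{C}(\R_+)$ for any M\"obius covariant subnet $\mathcal{C}$ of $\A$. For example, this holds for the holomorphic net of the lattice $E_8\oplus E_8$.
\end{cor}

\begin{proof}
Let $\alpha_t=\operatorname{Ad}V_t$ be the flow of $\B$, and let $\Sigma\in\Aut(\A)$ be the flip. Both $\alpha_t\otimes\id$ and $\operatorname{Ad}\Sigma$ fix $\Vir_\A(\R_+)$ pointwise. Hence the unitary
\[
\Sigma_t:=(V_t\otimes1)\,\Sigma\,(V_{-t}\otimes1)=(V_t\otimes V_{-t})\,\Sigma
\]
implements an involution in the Galois group. This involution is outer by the irreducibility of the Virasoro subfactor. Its fixed-point algebra $P_t$ is therefore an intermediate subfactor of index two, and the projection onto $\overline{P_t\Omega}$ is $\frac12(1+\Sigma_t)$. In particular, $P_t=P_s$ only if $V_{t-s}=1$.

If $P_t$ comes from a covariant subnet, then this projection commutes with the M\"obius group, and so does $V_t\otimes V_{-t}$. Restricting to vectors of the form $\xi\otimes\Omega$, we see that $V_t$ commutes with the M\"obius group of $\B$. Then $\alpha_t$ is global by Remark \ref{rem:global}. By Corollary \ref{cor:galois}, this can happen only for $t$ in a discrete subgroup of $\R$.
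\end{proof}

We have excluded non-zero eigenvalues of $\Lambda$ only under the multiplicity condition of Remark \ref{rem:moonshine}. The fusion rules proposed in \cite{PT} suggest that this condition is not needed and that more is true.

\begin{con}
For every conformal net with central charge $c>1$, the generator of $V_t$ has Lebesgue spectrum on the orthogonal complement of $\Hi^0$.
\end{con}

\begin{thebibliography}{CKLW18}

\bibitem[Bis17]{Bis17}
M. Bischoff. Generalized orbifold construction for conformal nets. \emph{Rev. Math. Phys.} \textbf{29}, 1750002 (2017).

\bibitem[BDG22]{BDG22}
M. Bischoff, S. Del Vecchio and L. Giorgetti. Galois correspondence and Fourier analysis on local discrete subfactors. \emph{Ann. Henri Poincar\'e} \textbf{23}, 2979--3020 (2022).

\bibitem[BDG23]{BDG23}
M. Bischoff, S. Del Vecchio and L. Giorgetti. Quantum operations on conformal nets. \emph{Rev. Math. Phys.} \textbf{35}, 2350007 (2023).

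\bibitem[BR97]{BR97}
O. Bratteli and D. W. Robinson. \emph{Operator Algebras and Quantum Statistical Mechanics 2. Second Edition}. (Springer-Verlag, Berlin, 1997).

\bibitem[BMT88]{BMT88}
D. Buchholz, G. Mack and I. Todorov. The current algebra on the circle as a germ of local field theories. \emph{Nuclear Phys. B Proc. Suppl.} \textbf{5B}, 20--56 (1988).

\bibitem[BS90]{BS90}
D. Buchholz and H. Schulz-Mirbach. Haag duality in conformal quantum field theory. \emph{Rev. Math. Phys.} \textbf{2}, 105--125 (1990).

\bibitem[CLTW12]{CLTW12}
P. Camassa, R. Longo, Y. Tanimoto and M. Weiner. Thermal states in conformal QFT. II. \emph{Comm. Math. Phys.} \textbf{315}, 771--802 (2012).

\bibitem[Car04]{Car04}
S. Carpi. On the representation theory of Virasoro nets. \emph{Comm. Math. Phys.} \textbf{244}, 261--284 (2004).

\bibitem[CKLW18]{CKLW18}
S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner. From vertex operator algebras to conformal nets and back. \emph{Mem. Amer. Math. Soc.} \textbf{254}(1213) (2018).

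\bibitem[CGMP19]{CGMP19}
S. Collier, Y. Gobeil, H. Maxfield and E. Perlmutter. Quantum Regge trajectories and the Virasoro analytic bootstrap. \emph{J. High Energy Phys.} \textbf{2019}(5), 212 (2019).

\bibitem[Con73]{Con73}
A. Connes. Une classification des facteurs de type III. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{6}, 133--252 (1973).

\bibitem[DDR66]{DDR66}
G. F. Dell'Antonio, S. Doplicher and D. Ruelle. A theorem on canonical commutation and anticommutation relations. \emph{Comm. Math. Phys.} \textbf{2}, 223--230 (1966).

\bibitem[DR90]{DR90}
S. Doplicher and J. E. Roberts. Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics. \emph{Comm. Math. Phys.} \textbf{131}, 51--107 (1990).

\bibitem[GF93]{GF93}
F. Gabbiani and J. Fr\"ohlich. Operator algebras and conformal field theory. \emph{Comm. Math. Phys.} \textbf{155}, 569--640 (1993).

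\bibitem[HT]{HT}
A. G. Henriques and J. E. Tener. Every conformal net has an associated unitary VOA. \emph{arXiv:2507.20735} (2025).

\bibitem[KR87]{KR87}
V. G. Kac and A. K. Raina. \emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}. (World Scientific, Singapore, 1987).

\bibitem[KL04]{KL04}
Y. Kawahigashi and R. Longo. Classification of local conformal nets. Case $c<1$. \emph{Ann. of Math. (2)} \textbf{160}, 493--522 (2004).

\bibitem[KL06]{KL06}
Y. Kawahigashi and R. Longo. Local conformal nets arising from framed vertex operator algebras. \emph{Adv. Math.} \textbf{206}, 729--751 (2006).

\bibitem[Kus19]{Kus19}
Y. Kusuki. Light cone bootstrap in general 2D CFTs and entanglement from light cone singularity. \emph{J. High Energy Phys.} \textbf{2019}(1), 025 (2019).

\bibitem[Lon03]{Lon03}
R. Longo. Conformal subnets and intermediate subfactors. \emph{Comm. Math. Phys.} \textbf{237}, 7--30 (2003).

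\bibitem[OA]{OA}
OpenAI. Strongly rational unitary vertex operator algebras and conformal nets. Preprint, \texttt{github.com/openai/math} (2026).

\bibitem[PT]{PT}
B. Ponsot and J. Teschner. Liouville bootstrap via harmonic analysis on a noncompact quantum group. \emph{arXiv:hep-th/9911110} (1999).

\bibitem[Reh94]{Reh94}
K.-H. Rehren. A new view of the Virasoro algebra. \emph{Lett. Math. Phys.} \textbf{30}, 125--130 (1994).

\bibitem[Tak72]{Tak72}
M. Takesaki. Conditional expectations in von Neumann algebras. \emph{J. Funct. Anal.} \textbf{9}, 306--321 (1972).

\bibitem[Tan18]{Tan18}
Y. Tanimoto. Ground state representations of some non-rational conformal nets. \emph{Symmetry} \textbf{10}, 415 (2018).

\bibitem[Xu05]{Xu05}
F. Xu. Strong additivity and conformal nets. \emph{Pacific J. Math.} \textbf{221}, 167--199 (2005).

\end{thebibliography}
\end{document}
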